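\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\spn}{span}

\title{Least singular values of random matrix products: a proof without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chaudhuri, Jain, and Pillai on the least singular value of the translated linearization of a product of independent random matrices. The proof uses no nets, no decomposition of the sphere, and no bound on the operator norms of the factors. These are replaced by one observation: because of the translation, each coordinate of a solution of the associated linear system is controlled by the projection of a single row onto a plane independent of that row. Apart from elementary inequalities, the only input is the classical Berry--Esseen theorem. The argument also removes the upper bound on the size of the translation.
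\end{abstract}

\section{Introduction}

Consider a product $\X=\X^{(1)}\cdots\X^{(M)}$ of $n\times n$ complex random matrices whose $Mn^2$ entries are independent, with $M$ fixed and $n$ large. Kopel, O'Rourke, and Vu \cite{KOV} proved four moment universality theorems for the eigenvalues of $\X$. Their main tool was a lower bound on the least singular value of a translated linearization of $\X$, for factors with i.i.d.\ subgaussian entries. Chaudhuri, Jain, and Pillai \cite{CJP} then gave a simpler proof of this bound, which needs neither identical distributions nor moments beyond the fourth.

The proof in \cite{CJP}, the simplest we know of, follows the scheme of Rudelson and Vershynin \cite{RV08}, as does related later work such as \cite{JJLO,LP}. It combines Lata{\l}a's bound on the operator norm \cite{Lat}, the splitting of the sphere into compressible and incompressible vectors, tensorized small ball estimates, two net arguments, and a case analysis for the normal vector to a hyperplane. Here we prove the full theorem of \cite{CJP} without any of these. Their place is taken by Lemma~\ref{lem:key}, whose proof is a dimension count.

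\subsection{The smallest singular value of the translated linearization}

The linearization of $\X$, which goes back to Burda, Janik, and Waclaw \cite{BJW}, is the $Mn\times Mn$ matrix
\[
\Y=\begin{bmatrix}
\zero&\X^{(1)}&\zero&\cdots&\zero\\
\zero&\zero&\X^{(2)}&\cdots&\zero\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
\zero&\zero&\zero&\cdots&\X^{(M-1)}\\
\X^{(M)}&\zero&\zero&\cdots&\zero
\end{bmatrix};
\]
when $M=1$, it is $\X^{(1)}$ itself. For $z\in\C$ put $\Y(z)=\Y-z\I$, and write $\sigma_1$ for the smallest singular value. Throughout, the entries $\xi^{(k)}_{i,j}$ of the matrices $\X^{(k)}$ are mutually independent complex random variables such that, for some constants $c_2,C_4>0$,
\begin{equation}\label{eq:moments}
\E\,\xi^{(k)}_{i,j}=0,\qquad \E|\xi^{(k)}_{i,j}|^2\ge c_2,\qquad \E|\xi^{(k)}_{i,j}|^4\le C_4 .
\end{equation}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CJP}}]\label{thm:main}
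Fix $M\ge1$ and assume \eqref{eq:moments}. There are $A_0,C>0$, depending only on $c_2,C_4,M$, such that whenever $0<A<A_0$ and $n^{1/2-A/(1000M)}\le|z|\le n^{1/2+A/(1000M)}$,
\[
\P\left(\sigma_1(\Y(z))\le n^{-1/2-A}\right)\le Cn^{-A/(1000M)}.
\]
\end{theorem}

We obtain it from a somewhat stronger statement with a single parameter.

\begin{theorem}\label{thm:t}
Fix $M\ge1$ and assume \eqref{eq:moments}. There is $C>0$, depending only on $c_2,C_4,M$, such that whenever $1\le t\le n^{1/(24M)}$ and $|z|\ge\sqrt n/t$,
\[
\P\left(\sigma_1(\Y(z))\le t^{-10M}n^{-1/2}\right)\le C/t.
\]
\end{theorem}

\begin{remark}
The choice $t=n^{A/(1000M)}$ gives Theorem~\ref{thm:main} with $A_0=40$ and with no upper bound on $|z|$. One may also take $t$ to be a large constant. Thus, if $|z|$ is at least a fixed multiple of $\sqrt n$ and $n$ is large, then $\sigma_1(\Y(z))=\Omega(n^{-1/2})$ with probability $0.99$.
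\end{remark}

To see the idea, let $w$ solve $\Y(z)w=b$, where $b$ is independent of $\Y$. The $i$th equation reads $zw_i=(\Y w)_i-b_i$. If $w$ were independent of the $i$th row of $\Y$, then $(\Y w)_i$ would typically be $O(\|w\|_2)$, and $w$ would be flat because $|z|$ is about $\sqrt n$. Of course, $w$ does depend on that row. But the other rows already confine $w$ to a subspace of dimension at most two, and this serves equally well. We use the observation twice.
\begin{itemize}
\item With $b$ a coordinate vector, it shows that a long column of $\Y(z)^{-1}$ is flat in every block. The Berry--Esseen theorem then shows that a given column is unlikely to be long. By transposition, the same holds for rows.
\item With $b$ Gaussian, the bound on rows shows that few coordinates of $w$ are large, and flatness shows that these few cannot carry half of its mass. This bounds $\|w\|_2$, and with it $\|\Y(z)^{-1}\|_{\op}$.
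\end{itemize}

Several ingredients are borrowed. Conditioning on a normal vector, applying Berry--Esseen to it, and averaging over the rows are all part of the method of \cite{RV08}. Passing norm bounds around the cycle of blocks is the idea of \cite{CJP}, where it is done with operator norms. Testing an inverse on a Gaussian vector comes from Sankar, Spielman, and Teng \cite{SST}. Rudelson and Vershynin \cite{RV15} and Nguyen and Vu \cite{NV} prove delocalization by deleting a growing number of columns and projecting, and Cook \cite{Cook} and Tikhomirov \cite{Tik} use a diagonal shift as a source of invertibility. We have not seen the one-row estimate of Lemma~\ref{lem:key}, or its use in place of nets, in earlier work.

\subsection{Applications of Theorem~\ref{thm:main}}

The universality results in \cite[Section 1.2]{CJP} use Theorem~\ref{thm:main} only through its statement, so the proof below can be substituted there. As in \cite[Corollary 8]{KOV}, the bound also passes to the product itself. Given a unit vector $x\in\C^n$, set $w^{(1)}=w^{(M+1)}=x$ and $w^{(k)}=z^{-1}\X^{(k)}w^{(k+1)}$ for $k=M,\dots,2$. Then $w=(w^{(1)},\dots,w^{(M)})$ has norm at least $1$, and $\Y(z)w=(z^{1-M}(\X-z^M\I)x,0,\dots,0)$. So, in the setting of Theorem~\ref{thm:t},
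\[
\P\left(\sigma_1(\X-z^M\I)\le |z|^{M-1}t^{-10M}n^{-1/2}\right)\le C/t .
\]

\section{Proof of Theorem~\ref{thm:main}}

Implied constants depend only on $c_2,C_4,M$. Set $N=Mn$ and write $w\in\C^N$ in blocks as $(w^{(1)},\dots,w^{(M)})$, with block indices read modulo $M$. For $x,y\in\C^n$ let $x\cdot y=\sum_\ell x_\ell y_\ell$. If the index $i\in[N]$ lies in block $k$, let $R_i\in\C^n$ be the corresponding row of $\X^{(k)}$. The vectors $R_1,\dots,R_N$ are independent, and
\begin{equation}\label{eq:row}
(\Y(z)w)_i=R_i\cdot w^{(k+1)}-zw_i .
\end{equation}

Fix $t$ and $z$ as in Theorem~\ref{thm:t}. That theorem is trivial for $t<3$ once $C\ge3$, so we take $t\ge3$; in particular $n\ge2$. \emph{We assume for now that $\Y(z)$ is almost surely invertible}, and write $\G=\Y(z)^{-1}$. A small perturbation of $z$ will remove this assumption at the end.

\subsection{Estimates on a single row}

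The Berry--Esseen theorem \cite[Section XVI.5]{Fel} states that if $\eta_1,\dots,\eta_n$ are independent centered real random variables with $\tau^2=\sum_\ell\E\eta_\ell^2>0$, then the distribution function of $\tau^{-1}\sum_\ell\eta_\ell$ differs from the standard normal one by at most an absolute constant times $\tau^{-3}\sum_\ell\E|\eta_\ell|^3$. We need it for the second of two standard facts.

\begin{lemma}\label{lem:row}
Let $i\in[N]$, and let $y\in\C^n\setminus\{0\}$, $\zeta\in\C$, and $\varepsilon\ge0$ be deterministic. Then
\begin{enumerate}
\item $\E|R_i\cdot y|^4\le3C_4\|y\|_2^4$;
\item $\P\left(|R_i\cdot y-\zeta|\le\varepsilon\|y\|_2\right)=O\left(\varepsilon+\|y\|_4^2/\|y\|_2^2\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R_i=(\xi_1,\dots,\xi_n)$ and normalize so that $\|y\|_2=1$. In the expansion of $\E|R_i\cdot y|^4$, a term vanishes unless its four indices form two equal pairs. Each of the three pairings contributes at most $C_4$, which gives (1).

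For (2), note that $\E|R_i\cdot y|^2\ge c_2$. After multiplying $y$ and $\zeta$ by $\sqrt{-1}$ if necessary, the variables $\eta_\ell=\operatorname{Re}(\xi_\ell y_\ell)$ satisfy $\sum_\ell\E\eta_\ell^2\ge c_2/2$. By Cauchy--Schwarz,
\[
\sum_\ell\E|\eta_\ell|^3\le C_4^{3/4}\sum_\ell|y_\ell|^3\le C_4^{3/4}\|y\|_4^2 .
\]
The event in (2) places $\sum_\ell\eta_\ell$ in a fixed interval of length $2\varepsilon$, so Berry--Esseen gives the claim.
\end{proof}

\subsection{Flatness of solutions}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $b\in\C^N$ be independent of $\Y$, with $\E|b_i|^4\le2$ for all $i$, and let $w=\G b$. There are random variables $V_1,\dots,V_N\ge0$ with $\E V_i^4=O(1)$ such that, almost surely, for every $k$ and every $i$ in block $k$,
\[
|z|\,|w_i|\le V_i\max\left\{1,\|w^{(k+1)}\|_2\right\}.
\]
\end{lemma}

\begin{proof}
Fix $i$ in block $k$, and consider the subspace
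\[
H=\left\{x\in\C^N:\ \Y(z)x\in\spn(b,e_i)\right\}.
\]
It contains $w$, and $\dim H\le2$ since $\Y(z)$ is invertible. Membership in $H$ puts no condition on the $i$th coordinate of $\Y(z)x$. Hence $H$ is determined by $b$ and the rows other than the $i$th, and so is independent of $R_i$.

Choose orthonormal $p,q\in\C^n$, as measurable functions of $H$, whose span contains $\{x^{(k+1)}:x\in H\}$. Then $w^{(k+1)}=\alpha p+\beta q$ with $|\alpha|,|\beta|\le\|w^{(k+1)}\|_2$. By \eqref{eq:row},
\[
|zw_i|=|R_i\cdot w^{(k+1)}-b_i|\le\left(|R_i\cdot p|+|R_i\cdot q|\right)\|w^{(k+1)}\|_2+|b_i| .
\]
Take $V_i=|R_i\cdot p|+|R_i\cdot q|+|b_i|$. Lemma~\ref{lem:row}(1), applied conditionally on $H$, gives $\E V_i^4=O(1)$.
\end{proof}

\subsection{Rows and columns of the inverse}

\begin{proposition}\label{prop:col}
Any given row or column of $\G$ has Euclidean norm at most $\sqrt M\,t^{3M+3}$, except with probability $O(t^{-6})$.
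\end{proposition}

\begin{proof}
Transposing $\Y$ and reversing the order of its blocks yields the linearization of the transposes of $\X^{(M-1)},\dots,\X^{(1)},\X^{(M)}$, which also satisfy \eqref{eq:moments}. It is therefore enough to treat a column $w=\G e_j$, where $j$ lies in block $m$, say.

Apply Lemma~\ref{lem:key} with $b=e_j$, and put $a_k=\max\{1,\|w^{(k)}\|_2\}$. By Markov's inequality, the event $\mathcal E=\{\sum_iV_i^4\le t^8n\}$ fails with probability $O(t^{-8})$. On $\mathcal E$, since $|z|\ge\sqrt n/t$,
\begin{equation}\label{eq:flat}
\|w^{(k)}\|_4\le|z|^{-1}t^2n^{1/4}a_{k+1}\le t^3n^{-1/4}a_{k+1}\qquad\text{for all }k.
\end{equation}
As $\|w^{(k)}\|_2\le n^{1/4}\|w^{(k)}\|_4$, it follows that $a_k\le t^3a_{k+1}$. Going around the cycle, we get
\begin{equation}\label{eq:cycle}
a_k\le t^{3M-3}a_{m+1}\qquad\text{for all }k.
\end{equation}

Suppose that $\mathcal E$ holds and $\|w\|_2>\sqrt M\,t^{3M+3}$. Then \eqref{eq:cycle} forces $a_{m+1}>t^6$, and in particular $a_{m+1}=\|w^{(m+1)}\|_2$. Combining \eqref{eq:flat} for $k=m+1$ with \eqref{eq:cycle} for $k=m+2$, and recalling that $(\Y(z)w)_j=1$, we find
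\begin{equation}\label{eq:bad}
\|w^{(m+1)}\|_4\le t^{3M}n^{-1/4}\|w^{(m+1)}\|_2
\qquad\text{and}\qquad
|R_j\cdot w^{(m+1)}-zw_j|<t^{-6}\|w^{(m+1)}\|_2 .
\end{equation}

It remains to bound the probability of \eqref{eq:bad}. Both inequalities are unchanged when $w$ is multiplied by a nonzero scalar. Moreover, the line $\C w$ is the kernel of $\Y(z)$ with its $j$th row deleted. So in \eqref{eq:bad} we may replace $w$ by a unit vector $u$ in this kernel, chosen as a measurable function of the other rows. Condition on those rows. If $u^{(m+1)}=0$, or if $u$ violates the first inequality, then \eqref{eq:bad} cannot occur. Otherwise Lemma~\ref{lem:row}(2), with $y=u^{(m+1)}$ and $\zeta=zu_j$, bounds the probability of the second inequality by
\[
O\left(t^{-6}+t^{6M}n^{-1/2}\right)=O(t^{-6}),
\]
because $n^{1/2}\ge t^{12M}$.
\end{proof}

\subsection{The norm of the inverse}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
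Let $g\in\C^N$ be independent of $\Y$, with i.i.d.\ standard complex Gaussian coordinates, so that $\E|g_i|^2=1$ and $\E|g_i|^4=2$. Let $w=\G g$, take $V_i$ from Lemma~\ref{lem:key} with $b=g$, and set
\[
T=\sqrt M\,t^{3M+6},\qquad L=\sqrt{2N}\,T,\qquad s=t^{-10M}n^{-1/2}.
\]
Conditionally on $\Y$, the second moment of $w_i$ is the squared norm of the $i$th row of $\G$. Proposition~\ref{prop:col} and Chebyshev's inequality thus give $\P(|w_i|>T)=O(t^{-6})$ for each $i$.

Suppose that $\|w\|_2\ge L$. The coordinates with $|w_i|\le T$ contribute at most $NT^2\le\|w\|_2^2/2$ to $\|w\|_2^2$. Since $L\ge1$, Lemma~\ref{lem:key} gives $|w_i|\le V_i\|w\|_2/|z|$ for all $i$. Therefore
\[
\frac12\le\sum_{i:\,|w_i|>T}\frac{|w_i|^2}{\|w\|_2^2}\le\frac1{|z|^2}\sum_{i=1}^NV_i^2\,\mathbf 1_{\{|w_i|>T\}} .
\]
By the Markov and Cauchy--Schwarz inequalities,
\[
\P(\|w\|_2\ge L)\le\frac{2}{|z|^2}\sum_{i=1}^N\left(\E V_i^4\right)^{1/2}\P(|w_i|>T)^{1/2}=O\left(\frac{t^2}{n}\cdot N\cdot t^{-3}\right)=O(1/t).
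\]

If $v$ is a top unit right singular vector of $\G$, then $\|w\|_2\ge\|\G\|_{\op}|v^*g|$. Given $\Y$, the variable $v^*g$ is a standard complex Gaussian, so $|v^*g|\ge1$ with probability $1/e$. Hence
\[
\P(\|\G\|_{\op}\ge L)\le e\,\P(\|w\|_2\ge L)=O(1/t).
\]
Now $L=\sqrt2\,Mt^{3M+6}\sqrt n\le1/(2s)$, because $3M+6\le9M$ and $2\sqrt2\,M\le3^M\le t^M$. We have shown that
\begin{equation}\label{eq:generic}
\P\left(\sigma_1(\Y(z))\le2s\right)=O(1/t)
\end{equation}
whenever $|z|\ge\sqrt n/t$ and $\Y(z)$ is almost surely invertible.

Finally, let $z$ be any point with $|z|\ge\sqrt n/t$. Every realization of $\Y$ has finitely many eigenvalues, so by Fubini's theorem $\Y(z')$ is almost surely invertible for Lebesgue almost every $z'\in\C$. Pick such a $z'$ with $|z'|\ge|z|$ and $|z'-z|\le s$. If $\sigma_1(\Y(z))\le s$, then $\sigma_1(\Y(z'))\le2s$, and \eqref{eq:generic} at $z'$ completes the proof.
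\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_0=40$, and for $0<A<A_0$ put $t=n^{A/(1000M)}$. Then $1\le t\le n^{1/(24M)}$, the hypothesis on $z$ gives $|z|\ge\sqrt n/t$, and $t^{-10M}=n^{-A/100}\ge n^{-A}$. By Theorem~\ref{thm:t},
\[
\P\left(\sigma_1(\Y(z))\le n^{-1/2-A}\right)\le C/t=Cn^{-A/(1000M)}.\qedhere
\]
\end{proof}

\end{document}
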